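\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cv}{\rightsquigarrow}
\newcommand{\HS}{\mathrm{HS}}

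\title{Efficient estimation for fractional interacting particle systems observed at finitely many times, with or without labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a mean-field system of $N$ particles in $\R^d$, driven by independent fractional Brownian motions and observed at a fixed finite set of times. The drift parameter, the diffusion coefficient and the Hurst parameter $H\in(0,1)$ are all unknown. The data may be any sum, in a commutative semigroup, of records produced by the individual particles. This covers tracked trajectories, unlabelled snapshots, histograms and empirical means, with or without measurement noise. For every such scheme we prove that the exact likelihood is locally asymptotically normal at rate $\sqrt N$, and we identify the Fisher information as the largest signal-to-noise ratio of an empirical mean that can be computed from the data. Under an identifiability condition, we construct a moment estimator that attains the resulting bound for tracked particles and, if the initial law satisfies a Poincar\'e inequality, for unlabelled snapshots. In contrast, the likelihood of the McKean--Vlasov approximation can lead to arbitrarily low efficiency. The main tool is a central limit theorem conditional on a semigroup-valued sum, which needs no regularity assumption.
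\end{abstract}

\tableofcontents

\section{Introduction}

Interacting particle systems (IPS) describe large populations in which each individual responds to the state of the whole group. Since the work of McKean~\cite{McK} and the development of propagation of chaos~\cite{Szn91}, they have become standard models for cells, neurons, opinions and financial agents. When individual fluctuations have memory, it is natural to drive the particles by fractional Brownian motions (fBm). Fitting these models is difficult, partly because of the way data are collected. A population may be large and yet be recorded only a few times. Positions may be noisy, and one often cannot tell which individual in one frame corresponds to which in the next.

We consider the system in $\R^d$
\begin{equation}\label{ips}
\dd X^{i,N}_t=b(\theta,X^{i,N}_t,\mu^N_t)\,\dd t+\sigma\,\dd B^{i,H}_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},
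\end{equation}
where the initial positions are i.i.d.\ with law $\mu_0$ and the $B^{i,H}$ are independent fBms, independent of the initial positions. The unknown parameter is
\[
\vt=(\theta,\sigma,H)\in\Xi:=\Theta\times(0,\infty)\times(0,1),
\]
with $\Theta\subset\R^p$ open. The observation times $0=t_0<\dots<t_n=T$ are \emph{fixed}, and only $N$ tends to infinity. We ask how accurately $\vt$ can be estimated from a given type of data, and how this accuracy can be reached.

For Brownian noise and continuously observed trajectories, the answer for the drift is known. Kasonga~\cite{Kas} studied maximum likelihood, and Della Maestra and Hoffmann~\cite{DH} proved local asymptotic normality (LAN); see~\cite{NPK} for several species. For discrete observations, the contrast estimators of~\cite{AHPP} are asymptotically normal when the step is $o(1/N)$. Heidari and Podolskij~\cite{HP} proved LAN for \emph{independent} McKean--Vlasov particles observed with a vanishing step. They point out that their method does not reach the interacting system, for lack of bounds on its $dN$-dimensional transition density. Estimators have also been built from Gaussian approximations of the likelihood~\cite{GSS} and from unlabelled data~\cite{WL}.

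For fractional noise, continuous observations were treated in~\cite{ANS}. Our starting point is the paper of Amorino, Puel and Shevchenko~\cite{APS}, who consider discrete observations of labelled particles with $d=p=1$ and $H>1/4$. Their central limit theorem requires $n\to\infty$ at a speed tied to $N$. For $H<3/4$ their drift estimator converges at rate $\sqrt{Nn^{4H-3}}$, which is slower than $\sqrt N$. To our knowledge, no general efficiency theory exists for~\eqref{ips} on a fixed grid, even when $H=1/2$.

There are three obstacles. First, the likelihood is an integral over $N$ hidden paths, and it does not factorize over particles or over time. Second, the laws of these paths are mutually singular for different values of $(\sigma,H)$. Third, without labels the likelihood contains a further sum over the $(N!)^n$ ways of matching the frames.

Our main result, Theorem~\ref{thm:lan}, establishes LAN at rate $\sqrt N$, jointly in $(\theta,\sigma,H)$, for all $H\in(0,1)$ and for every observation scheme in which the data are a sum of individual records. Call a function $g$ of one particle \emph{observable} if its sum over the population can be computed from the data. The Fisher information is then given by
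\[
h^\top\cI(\vt)h=\sup_{g\ \text{observable}}\frac{(\text{derivative of the limiting mean of $g$ in the direction $h$})^2}{\text{asymptotic variance of the empirical mean of $g$ in the IPS}}.
\]
Thus the intractable likelihood contains, to first order, no more information than the best method of moments. Theorem~\ref{thm:est} turns this into an efficient estimator. For tracked particles, the natural identifiability condition on the drift suffices, provided that the mesh is below a constant independent of $N$ (Proposition~\ref{prop:ident}). The interaction enters the denominator above. For this reason the McKean--Vlasov approximation gives the right rate but, in general, the wrong bound and an inefficient estimator (Corollary~\ref{cor:mf} and Section~\ref{sec:ex}).

The main new tool is Theorem~\ref{thm:cclt}, a central limit theorem for i.i.d.\ variables conditional on a sum in an arbitrary commutative semigroup. Some special cases have a long history. Observations that are coarsened one at a time fall under the theory of Le Cam and Yang~\cite{LY}. Conditioning on a sum in $\R^k$ is usually handled by Fourier methods and local limit theorems~\cite{Hol,CG}. For two unmatched samples, testing was studied in~\cite{BH,JWX}, and Harchaoui, Liu and Pal~\cite{HLP} obtained a chaos expansion for the conditional expectation of an empirical mean. Our proof is of a different kind. We plant about $\sqrt N$ small groups of particles in the sample, in a way that leaves the law of the data exactly unchanged, and show that this shifts the fluctuations in any prescribed unobserved direction.

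The other ingredients adapt known ideas. The expansion of the Girsanov density in $U$-statistics is due, for Markov systems, to Sznitman~\cite{Szn84} and Shiga and Tanaka~\cite{ST}; a pathwise approach to fluctuations with general additive noise is in~\cite{CDFM}. We approximate symmetric statistics by products as in Dynkin and Mandelbaum~\cite{DM}. Our score formula is a finite-dimensional version of the Malliavin weight of Gobet~\cite{Gob}, and the estimator uses the regularized moment weights of Carrasco and Florens~\cite{CF}.

Unlike~\cite{APS}, we take $\mu_0$ to be known, and our drift depends on the measure through finitely many smooth interaction kernels. We do not study grids that grow with $N$, on which $\sigma$ and $H$ can be estimated faster.

Section~\ref{sec:model} describes the observation schemes and the assumptions. The results are stated in Section~\ref{sec:main} and worked out for a linear model in Section~\ref{sec:ex}. Section~\ref{sec:proofs} gives the proofs, and the Appendix collects auxiliary facts.

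\subsection*{Notations}

The letter $c$ stands for constants that do not depend on $N$. We write $\nu(g)=\int g\,\dd\nu$, and $L^2_0(\nu)$ for the centred elements of $L^2(\nu)$. The space $C^\gamma$ of H\"older functions on $[0,T]$ carries the norm $\|\cdot\|_\gamma$, which includes the supremum norm. Hilbert--Schmidt operators are identified with their kernels. Gradients in $\vt$ are column vectors.

\section{Model and Assumptions}\label{sec:model}

The first two assumptions are in force throughout.

\begin{assumption}[Initial law]\label{a:mom}
The law $\mu_0$ is known and has moments of all orders.
\end{assumption}

\begin{assumption}[Regularity of the drift]\label{a:drift}
We have
\[
b(\theta,x,\mu)=F\Big(\theta,x,\int\varphi(\theta,x,y)\,\mu(\dd y)\Big),
\]
where $\varphi(\theta,x,y)\in\R^{d'}$ and $F(\theta,x,z)\in\R^d$ are of class $C^3$. Each of their partial derivatives of order at most three that involves a variable other than $\theta$ is bounded, locally uniformly in $\theta$.
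\end{assumption}

This includes smooth pairwise interactions and linear models. The drift is Lipschitz, so~\eqref{ips} and the McKean--Vlasov equation
\begin{equation}\label{mkv}
\bar X^\vt_t=X_0+\int_0^tb(\theta,\bar X^\vt_s,\bar\mu^\vt_s)\,\dd s+\sigma B^H_t,\qquad \bar\mu^\vt_t=\mathcal L(\bar X^\vt_t),
\end{equation}
have unique solutions~\cite{CDFM}.

To allow for measurement errors, we give each particle an independent uniform variable $U^i$ in $[0,1]^{n+1}$, and set
\[
Y^{i,N}=(X^{i,N}_{t_0},\dots,X^{i,N}_{t_n},U^i)\in\mathsf Y:=(\R^d)^{n+1}\times[0,1]^{n+1}.
\]
Points of $\mathsf Y$ are written $y=(x_0,\dots,x_n,u_0,\dots,u_n)$. Let $Y^\vt=(\bar X^\vt_{t_0},\dots,\bar X^\vt_{t_n},U)$ be the analogous vector for~\eqref{mkv}, and $\nu_\vt$ its law. We use the reference measure $\rho=\mu_0\otimes\mathcal N(0,I_{dn})\otimes\mathcal L(U)$.

An \emph{observation scheme} is a measurable map $\Phi$ from $\mathsf Y$ to a commutative semigroup $(\mathsf S,+)$, equipped with a $\sigma$-field for which addition is measurable. The data are
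\[
O_N=\Phi(Y^{1,N})+\dots+\Phi(Y^{N,N}),
\]
and $\Q^N_\vt$ denotes their law. In the following examples, $\pi$ and $\pi_k$ are measurable maps into Polish spaces.
\begin{enumerate}[label=(S\arabic*)]
\item \emph{Tracked particles:} $\Phi(y)=\delta_{\pi(y)}$. For $\pi(y)=(x_0,\dots,x_n)$ these are the data of~\cite{APS}, up to the order of the trajectories, which by exchangeability carries no information. Other choices of $\pi$ describe noise, hidden coordinates, missing values, or the tracking of a random fraction of the particles.
\item \emph{Unlabelled snapshots:} $\Phi(y)=(\delta_{\pi_k(x_k,u_k)})_{0\le k\le n}$. For $\pi_k(x,u)=x$ one sees only $\mu^N_{t_0},\dots,\mu^N_{t_n}$. Other choices describe noisy point clouds, missed detections, or histograms.
\item \emph{Centres of mass:} $\Phi(y)=(x_1,\dots,x_n)\in\R^{dn}$.
\end{enumerate}
Schemes can be combined by taking products of semigroups.

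A measurable function $g:\mathsf Y\to\R$ is \emph{observable} if, for every $r\ge1$, the sum $\sum_{i\le r}g(y^i)$ coincides $\rho^{\otimes r}$-a.e.\ with a measurable function of $\sum_{i\le r}\Phi(y^i)$. We shall see that $\nu_\vt$ is equivalent to $\rho$. Hence the observable elements of $L^2_0(\nu_\vt)$ form a closed subspace, which we denote by $V_\vt$.

The remaining notions are needed only for the estimator. A \emph{dictionary} is a sequence $(\phi_j)$ of observable functions with two properties:
\begin{itemize}
\item for each $\vt$, the functions $\phi_j-\nu_\vt(\phi_j)$ span a dense subspace of $V_\vt$;
\item $\sum_j\sup_{\vt\in\cK}\nu_\vt(\phi_j^4)^{1/2}<\infty$ for every compact set $\cK\subset\Xi$.
\end{itemize}

\begin{proposition}\label{prop:obs}
Up to null sets, the observable functions are those of the form $g(\pi(y))$ in \textup{(S1)}, those of the form $\sum_kg_k(\pi_k(x_k,u_k))$ in \textup{(S2)}, and the affine functions of $(x_1,\dots,x_n)$ in \textup{(S3)}.

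In \textup{(S1)}, the functions $2^{-j}\mathbf 1_{E_j}\circ\pi$ form a dictionary whenever $(E_j)$ is a countable algebra generating the Borel sets. In \textup{(S2)}, the same construction for each $\pi_k$ gives a dictionary if $\mu_0$ satisfies a Poincar\'e inequality, for instance if it is a Dirac mass or is Gaussian. In \textup{(S3)}, the coordinates form a dictionary.
\end{proposition}

Given a dictionary, put $m(\vt)=(\nu_\vt(\phi_j))_j\in\ell^2(\N)$. This map is $C^1$ (see Section~\ref{sec:pfest}), and we write $\dot m(\vt):\R^{p+2}\to\ell^2(\N)$ for its derivative.

\begin{assumption}[Identifiability]\label{a:id}
On a given compact set $\cK\subset\Xi$, the map $m$ is injective, and $\dot m(\vt)$ is injective for every $\vt\in\cK$.
\end{assumption}

\section{Main results}\label{sec:main}

\subsection{Fluctuations around the mean-field limit}

We construct all the processes $\bar X^\vt$ on one space $(\Omega,\P)$ carrying independent variables $X_0$, $U$ and a two-sided Brownian motion $W$. For this we use the Mandelbrot--Van Ness representation~\cite{MvN}
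\[
B^H_t=\frac{\kappa_H}{\Gamma(H+\frac12)}\int_\R\big[(t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}\big]\dd W_s,\qquad\kappa_H^2=\Gamma(2H+1)\sin(\pi H).
\]
Let $\mathcal F_t$ be generated by $X_0$, $U$ and $(W_s)_{s\le t}$. With $\alpha=H-\frac12$, define
\begin{equation}\label{defD}
\cD_\vt f(t)=\frac1{\sigma\kappa_H\Gamma(1-\alpha)}\Big(\frac{f(t)}{t^\alpha}+\alpha\int_0^t\frac{f(t)-f(s)}{(t-s)^{1+\alpha}}\,\dd s\Big).
\end{equation}
This is the drift that must be given to $W$ in order to give $\sigma B^H$ the drift $f$.

For $\omega,\omega'\in\Omega$, write $X=\bar X^\vt(\omega)$, $X'=\bar X^\vt(\omega')$ and $\bar\varphi_t(x)=\int\varphi(\theta,x,y)\bar\mu^\vt_t(\dd y)$. Set
\begin{align*}
\psi_t(\omega,\omega')&=\varphi(\theta,X_t,X'_t)-\bar\varphi_t(X_t),\\
a(\omega,\omega')&=\cD_\vt\big[t\mapsto\partial_zF(\theta,X_t,\bar\varphi_t(X_t))\,\psi_t(\omega,\omega')\big],\\
A_\vt(\omega,\omega')&=\int_0^Ta_t(\omega,\omega')\cdot\dd W_t(\omega).
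\end{align*}
The kernel $A_\vt$ measures the influence of one particle on another. It is centred in each variable, and we regard it as an operator on $L^2_0(\P)$.

\begin{theorem}\label{thm:fluct}
Let $\vt\in\Xi$.
\begin{enumerate}[label=\roman*)]
\item The law $\nu_\vt$ is equivalent to $\rho$, and the law of $(Y^{i,N})_{i\le N}$ is equivalent to $\rho^{\otimes N}$. There is a score $s_\vt\in L^2_0(\nu_\vt)^{p+2}$ such that $\nabla_\vt\nu_\vt(g)=\nu_\vt(gs_\vt)$ whenever $\vt\mapsto\nu_\vt(g^4)$ is locally bounded.
\item The operator $A_\vt$ is Hilbert--Schmidt and $I-A_\vt$ is invertible. For $g\in L^2_0(\nu_\vt)$, the sum $N^{-1/2}\sum_ig(Y^{i,N})$ converges in law to $\mathcal N(0,\Sigma_\vt(g,g))$, where
\[
\Sigma_\vt(g,g')=\big\langle(I-A_\vt^*)^{-1}g(Y^\vt),\,(I-A_\vt^*)^{-1}g'(Y^\vt)\big\rangle_{L^2(\P)}.
\]
\end{enumerate}
\end{theorem}

In particular, $\Sigma_\vt$ is an inner product on $L^2_0(\nu_\vt)$, equivalent to the usual one.

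\subsection{A conditional Central Limit Theorem}\label{sec:cclt}

In this subsection $(\Omega,\P)$ may be any probability space such that $L^2(\P)$ is separable. On $(\Omega^N,\P^{\otimes N})$, set
\[
\G_Nf=\frac1{\sqrt N}\sum_{i=1}^Nf(\omega_i),\qquad f\in L^2_0(\P).
\]
Let $\G$ be an isonormal Gaussian process on $L^2_0(\P)$. If $Z_N$ is a random variable on $\Omega^N$ and $Z$ is $\sigma(\G)$-measurable, we write $Z_N\cv Z$ when
\[
(Z_N,\G_Nf_1,\dots,\G_Nf_k)\longrightarrow(Z,\G f_1,\dots,\G f_k)\quad\text{in law}
\]
for all $k$ and all $f_1,\dots,f_k\in L^2_0(\P)$.

Let $R:\Omega\to\mathsf S$ be measurable, and let $\cG_N$ be the completed $\sigma$-field generated by $R(\omega_1)+\dots+R(\omega_N)$. Define
\[
V=\{g\in L^2_0(\P):\ \G_rg\text{ is $\cG_r$-measurable for all }r\ge1\},\qquad\cV=\sigma(\G g:g\in V).
\]

\begin{theorem}\label{thm:cclt}
If $Z_N\cv Z$ and $(Z_N)$ is uniformly integrable, then
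\[
\E[Z_N\mid\cG_N]\cv\E[Z\mid\cV].
\]
In particular, for $f\perp V$, the conditional law of $\G_Nf$ given $\cG_N$ converges weakly in probability to $\mathcal N(0,\|f\|^2)$.
\end{theorem}

Every empirical fluctuation therefore splits into a part that the data determine exactly and a part that is asymptotically independent of the data. No condition is imposed on the law of $R$.

\subsection{Local asymptotic normality}

By Theorem~\ref{thm:fluct} and the Riesz representation theorem, there is a unique $\ell_\vt\in V_\vt^{p+2}$ such that
\begin{equation}\label{defl}
\Sigma_\vt(\ell_\vt,g)=\nu_\vt(s_\vt g)\qquad\text{for all }g\in V_\vt.
\end{equation}
Put $\cI(\vt)=\Sigma_\vt(\ell_\vt,\ell_\vt^\top)$. By the Cauchy--Schwarz inequality, with $\sup\emptyset=0$,
\begin{equation}\label{var}
h^\top\cI(\vt)h=\sup_{g\in V_\vt\setminus\{0\}}\frac{\nu_\vt(g\,h^\top s_\vt)^2}{\Sigma_\vt(g,g)}.
\end{equation}

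\begin{theorem}\label{thm:lan}
Under Assumptions~\ref{a:mom} and~\ref{a:drift}, consider any grid, any observation scheme and any $\vt\in\Xi$. The variable $\Delta_N=N^{-1/2}\sum_i\ell_\vt(Y^{i,N})$ is a function of $O_N$. For every sequence $h_N\to h$ in $\R^{p+2}$ we have, under $\Q^N_\vt$,
\[
\log\frac{\dd\Q^N_{\vt+h_N/\sqrt N}}{\dd\Q^N_\vt}=h^\top\Delta_N-\frac12h^\top\cI(\vt)h+o_{\mathbb P}(1),\qquad\Delta_N\xrightarrow[N\to\infty]{\mathcal D}\mathcal N(0,\cI(\vt)).
\]
\end{theorem}

When $\cI(\vt)$ is invertible, the H\'ajek--Le Cam minimax theorem~\cite[Theorem~3.11.5]{vdVW} applies. For all estimators $T_N$ based on $O_N$, and every bounded, continuous, symmetric and quasi-convex loss $\mathsf L\ge0$, it gives
\begin{equation}\label{lam}
\lim_{K\to\infty}\liminf_{N\to\infty}\sup_{|h|\le K}\E_{\vt+h/\sqrt N}\,\mathsf L\big(\sqrt N(T_N-\vt)-h\big)\ge\int\mathsf L\,\dd\mathcal N(0,\cI(\vt)^{-1}).
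\end{equation}

We can now measure the cost of replacing the particles by independent McKean--Vlasov copies. Let $\bar s_\vt$ be the $L^2(\nu_\vt)$-projection of $s_\vt$ on $V_\vt$, and let $\cJ(\vt)=\nu_\vt(\bar s_\vt\bar s_\vt^\top)$. We omit $\vt$ from the notation.

\begin{corollary}\label{cor:mf}
The same scheme applied to $N$ independent copies of $Y^\vt$ is LAN, with $(\bar s,\cJ)$ in place of $(\ell,\cI)$. Moreover $c^{-1}\cJ\le\cI\le c\,\cJ$, where $c$ depends neither on the grid nor on the scheme.

Suppose that $\cJ$ is invertible. Let $\bar\vt_N$ be efficient in the independent model, that is, asymptotically linear with influence function $\cJ^{-1}\bar s$. Then, in the interacting model, $\sqrt N(\bar\vt_N-\vt)$ is asymptotically centred normal with covariance
\[
\cI^{-1}+\Sigma(e,e^\top),\qquad e=\cJ^{-1}\bar s-\cI^{-1}\ell .
\]
\end{corollary}

\subsection{Efficient joint estimation of all parameters}

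Fix a dictionary satisfying Assumption~\ref{a:id}. By~\eqref{var}, injectivity of $\dot m(\vt)$ is equivalent to invertibility of $\cI(\vt)$. The empirical moments $\hat m_N=(N^{-1}\sum_i\phi_j(Y^{i,N}))_j$ can be computed from the data. We start from a measurable choice of
\[
\tilde\vt_N\in\operatorname*{arg\,min}_{\vt\in\cK}\|\hat m_N-m(\vt)\|.
\]
Let $\mathsf C(\vt)$ be the operator on $\ell^2(\N)$ with entries $\Sigma_\vt(\phi_j-\nu_\vt(\phi_j),\phi_k-\nu_\vt(\phi_k))$. It is norm-continuous in $\vt$. Let $\varpi$ be a common modulus of continuity of $\dot m$ and $\mathsf C$ on $\cK$, and choose positive numbers $\lambda_N\to0$ with $\varpi(N^{-1/3})=o(\lambda_N^2)$. This choice does not involve the true parameter. Define
\begin{equation}\label{est}
w_N=\big(\mathsf C(\tilde\vt_N)+\lambda_NI\big)^{-1}\dot m(\tilde\vt_N),\qquad
\hat\vt_N=\tilde\vt_N+\big(w_N^*\dot m(\tilde\vt_N)\big)^{-1}w_N^*\big(\hat m_N-m(\tilde\vt_N)\big).
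\end{equation}
The estimator uses the data only through $\hat m_N$. It requires neither the likelihood nor a matching of the snapshots.

\begin{theorem}\label{thm:est}
Under Assumptions~\ref{a:mom}--\ref{a:id}, for every $\vt$ in the interior of $\cK$ we have, under $\Q^N_\vt$,
\[
\sqrt N(\hat\vt_N-\vt)=\cI(\vt)^{-1}\Delta_N+o_{\mathbb P}(1)\xrightarrow[N\to\infty]{\mathcal D}\mathcal N(0,\cI(\vt)^{-1}).
\]
The estimator is regular and attains equality in~\eqref{lam}.
\end{theorem}

For tracked particles, Assumption~\ref{a:id} follows from the conditions that one would impose for continuous observations.

\begin{proposition}\label{prop:ident}
Let $\cK\subset\Xi$ be compact. Suppose that for each $\vt=(\theta,\sigma,H)\in\cK$ the following implications hold, with equalities of functions understood $\bar\mu^\vt_t(\dd x)\dd t$-a.e.:
\[
b(\theta',x,\bar\mu^\vt_t)=b(\theta,x,\bar\mu^\vt_t)\ \Rightarrow\ \theta'=\theta,\qquad
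\partial_\theta b(\theta,x,\bar\mu^\vt_t)\,h=0\ \Rightarrow\ h=0.
\]
Then there is $\delta>0$ such that Assumption~\ref{a:id} holds on every grid of mesh at most $\delta$, for the scheme \textup{(S1)} with $\pi(y)=(x_0,\dots,x_n)$ and the dictionary of Proposition~\ref{prop:obs}.
\end{proposition}

For example, this applies to the linear model $b(\theta,x,\mu)=-\theta(x-\int y\,\mu(\dd y))$ of~\cite{APS}, for every $H\in(0,1)$.

\section{Explicit results for a linear model}\label{sec:ex}

Take $d=1$, $\mu_0=\delta_1$, $b(\theta,x,\mu)=\theta\int y\,\mu(\dd y)$ and $(t_1,t_2)=(1,2)$. We compare (S1), (S2) and (S3) without measurement noise. Here $\bar X_t=e^{\theta t}+\sigma B^H_t$. The centre of mass of the IPS is $e^{\theta t}+\sigma N^{-1/2}G_t$, where $G$ has the law of the process $\int_0^te^{\theta(t-s)}\dd B^H_s$.

The kernel $A_\vt$ lies in the first Wiener chaos in each variable. Hence different chaoses are $\Sigma_\vt$-orthogonal, and $\Sigma_\vt$ is the usual inner product on the second chaos. In each scheme, $V_\vt$ is the orthogonal sum of its intersections with the chaoses. The score of $\theta$ is in the first chaos and those of $\sigma$ and $H$ are in the second. So $\cI$ is block diagonal.

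\paragraph{The drift.} All three schemes observe the linear functions of $(x_1,x_2)$, and therefore give
\[
\cI_{\theta\theta}=\sigma^{-2}v^\top\mathsf K^{-1}v,\qquad v=(e^\theta,2e^{2\theta})^\top,
\]
where $\mathsf K$ is the covariance matrix of $(G_1,G_2)$. The formula for $\cJ_{\theta\theta}$ has $B^H$ in place of $G$.

Let $H=\frac12$ and $\varrho=e^\theta$, so that $\epsilon_1=G_1$ and $\epsilon_2=G_2-\varrho G_1$ are i.i.d. The efficient statistic is proportional to $\epsilon_1+\varrho\epsilon_2$. The statistic given by the McKean--Vlasov likelihood is proportional to $G_1+(2\varrho-1)(G_2-G_1)$. Its relative efficiency is the squared correlation of the two, namely
\[
\frac{(4\varrho^2-4\varrho+2)^2}{(1+\varrho^2)\big((2\varrho^2-3\varrho+2)^2+(2\varrho-1)^2\big)}.
\]
This is smaller than one for all $\theta\ne0$, and is equivalent to $4e^{-2\theta}$ as $\theta\to\infty$.

\paragraph{The Hurst parameter.} Centres of mass give zero Fisher information about $(\sigma,H)$. For unlabelled snapshots, the second-chaos part of $V_\vt$ is spanned by the centred squares of $B^H_1$ and $B^H_2$. These two Gaussian variables have variances $1$ and $4^H$ and correlation $2^{H-1}$. For tracked particles, the sum and the difference of the two increments are independent, with variances $\sigma^24^H$ and $\sigma^2(4-4^H)$. In both cases two empirical variances give an efficient estimator of $(\sigma,H)$, and the delta method yields
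\[
(\cI^{-1})_{HH}=\frac{(1-4^{H-1})^2}{(\log2)^2}\quad\text{with labels},\qquad
(\cI^{-1})_{HH}=\frac{1-4^{H-1}}{(\log2)^2}\quad\text{without labels}.
\]
In this model, losing the labels costs nothing for $\theta$. For $H$, it multiplies the effective sample size by $1-4^{H-1}$.

\section{Proof of the main results}\label{sec:proofs}

Fix $\vt_0\in\Xi$ and a closed ball $\cB\subset\Xi$ centred at $\vt_0$. We take $\cB$ so small that, for some $\gamma$ and $\gamma'$, we have $(H-\frac12)_+<\gamma<\gamma'<H$ on $\cB$. Constants are uniform on $\cB$. The facts (F1)--(F3) are listed in Appendix~\ref{app:frac}.

\subsection{Proof of the fluctuation results}\label{sec:pffluct}

The first lemma deals with the singularity of the path laws. It shows that, at the observation times, a change of parameter can be reproduced by changing finitely many Gaussian coordinates.

\begin{lemma}\label{lem:one}
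One can write $\omega=(\xi,\eta)$, with $\xi\sim\mathcal N(0,I_{dn})$ independent of $\eta$, and find bimeasurable bijections $\tau_\vt$ of $\Omega$ and vectors $S_\vt\in L^2_0(\P)^{p+2}$, for $\vt\in\cB$, with the following properties.
\begin{enumerate}[label=\alph*)]
\item We have $\nu_\vt\sim\rho$ and $Y^\vt=Y^{\vt_0}\circ\tau_\vt$. The map $\tau_\vt$ changes only $\xi$, and $\tau_\vt^{-1}(\omega)\to\omega$ as $\vt\to\vt_0$.
\item The measure $\P\circ\tau_\vt^{-1}$ has a positive $\P$-density $p_\vt$, and
\[
\big\|\sqrt{p_{\vt_0+h}}-1-\tfrac12h^\top S_{\vt_0}\big\|_{L^2(\P)}=o(|h|).
\]
\item The map $\vt\mapsto S_\vt$ is continuous in $L^2(\P)$. If $\sup_\cB\nu_\vt(g^4)<\infty$, then so is $\vt\mapsto g(Y^\vt)$, and $\nabla_\vt\nu_\vt(g)=\E[g(Y^\vt)S_\vt]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the frozen drift.} By (F2) and Gr\"onwall's lemma, $\sup_\cB\|\bar X^\vt\|_{\gamma'}$ has moments of all orders, and $\vt\mapsto\bar X^\vt$ is Lipschitz in $L^q(\P;C[0,T])$ for every $q$. Formal differentiation of~\eqref{mkv} in $\vt$ gives a linear equation for a process $\dot X^\vt$. In this equation, the coefficients of $\dot X^\vt$ and of its independent copy are bounded, and the forcing term has moments of all orders. The second derivatives of $F$ and $\varphi$ grow at most linearly. Taylor's formula, H\"older's inequality and Gr\"onwall's lemma then give
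\[
\|\bar X^{\vt+h}-\bar X^\vt-\dot X^\vt h\|_{L^q(\P;C[0,T])}\le c_q|h|^2,
\]
uniformly in $\vt$. Hence $\vt\mapsto\bar X^\vt$ is $C^1$ in each of these spaces.

Put $\beta_\vt(t,x)=b(\theta,x,\bar\mu^\vt_t)$. It follows that $\beta$ and $\partial_x\beta$ are $C^1$ in $(\vt,x)$, with derivatives continuous in $(\vt,t,x)$. Moreover, $\partial_x\beta$ and $\partial_x^2\beta$ are bounded by some $L$, while $\partial_\vt\beta$ and $\partial_\vt\partial_x\beta$ grow at most linearly in $x$.

\emph{Step 2: the coordinates.} Choose $0<\varepsilon<\min_k(t_k-t_{k-1})$ with $e^{L\varepsilon}\le\frac32$. For $1\le k\le n$, set
\[
\mathsf e_k=\varepsilon^{-1/2}\mathbf 1_{[t_k-\varepsilon,t_k]},\qquad\xi_k=\int\mathsf e_k\,\dd W,\qquad\zeta_k=\kappa_HI^{H+1/2}\mathsf e_k.
\]
Then $\eta=(X_0,U,W-\sum_k\xi_k\int_0^\cdot\mathsf e_k)$ is independent of $\xi$, and $B^H-\sum_k\xi_k\zeta_k$ is a function of $\eta$.

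Fix $\eta$ and let $\Psi_\vt(\xi)=(\bar X^\vt_{t_1},\dots,\bar X^\vt_{t_n})$. This vector is obtained by solving an ordinary differential equation with drift $\beta_\vt$. By Step 1, $\Psi$ and $D=\partial_\xi\Psi$ are $C^1$ in $(\vt,\xi)$, and $D$ and $\partial_\xi D$ are bounded. The suprema over $\cB$ of $|\partial_\vt\Psi|$ and $|\partial_\vt D|$ have moments of all orders.

The function $\zeta_k$ vanishes before $t_k-\varepsilon$ and increases on $[t_k-\varepsilon,t_k]$. Thus $D$ is block lower triangular, and
\[
\partial_{\xi_k}\bar X_t=\sigma\zeta_k(t)I_d+\int_{t_k-\varepsilon}^t\partial_x\beta_\vt(s,\bar X_s)\,\partial_{\xi_k}\bar X_s\,\dd s,\qquad t\ge t_k-\varepsilon.
\]
Gr\"onwall's lemma gives
\[
\|D_{kk}-\sigma\zeta_k(t_k)I_d\|\le\sigma\zeta_k(t_k)(e^{L\varepsilon}-1)\le\tfrac12\sigma\zeta_k(t_k).
\]
Up to a positive factor, $\xi_k\mapsto\bar X_{t_k}$ is therefore the identity plus a strict contraction. Solving successively for $\xi_1,\dots,\xi_n$, we see that $\Psi_\vt$ is a diffeomorphism of $\R^{dn}$ and that $D^{-1}$ is bounded. By the implicit function theorem, the inverse is $C^1$ jointly with $\vt$. Define
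\[
\tau_\vt(\xi,\eta)=\big(\Psi_{\vt_0}^{-1}(\Psi_\vt(\xi)),\eta\big).
\]
Given $\eta$, the vector $\Psi_\vt(\xi)$ has a positive Lebesgue density. This proves a).

\emph{Step 3: the score.} That density is
\[
\mathsf q_\vt(x,\eta)=\frac{(2\pi)^{-dn/2}e^{-|\xi|^2/2}}{\det D}\quad\text{at }\xi=\Psi_\vt^{-1}(x),
\]
and it is $C^1$ in $\vt$. Put $v_j=D^{-1}\partial_{\vt_j}\Psi$. Since $\partial_{\vt_j}\Psi_\vt^{-1}(x)=-v_j$, differentiation gives
\[
(\partial_{\vt_j}\log\mathsf q_\vt)(\Psi_\vt(\xi),\eta)=\xi\cdot v_j-\operatorname{div}_\xi v_j=:S_{\vt,j}(\omega).
\]
By Step 2, $S_\vt$ is continuous in $\vt$ and is dominated by a variable with moments of all orders. So the information matrix $\E[S_\vt S_\vt^\top]$ is continuous. A positive $C^1$ family of densities with continuous information is differentiable in quadratic mean, with a centred score~\cite[Lemma~7.6 and Theorem~7.2]{vdV}. Transporting the family $\mathsf q_\vt$ by the fixed bijection $(x,\eta)\mapsto(\Psi_{\vt_0}^{-1}(x),\eta)$ proves b).

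Finally, $Y^\vt$ is a.s.\ continuous in $\vt$, and $\nu_\vt$ is continuous in total variation. Approximating $g$ by continuous functions shows that $g(Y^\vt)$ is continuous in probability. The bound on fourth moments upgrades this to $L^2$. The formula in c) follows by integrating $g\,\nabla_\vt\mathsf q_\vt$ along segments and using Fubini's theorem.
\end{proof}

\begin{lemma}\label{lem:gir}
There are positive densities $Z^\vt_N$ on $(\Omega^N,\P^{\otimes N})$ under which $(Y^\vt(\omega_i))_{i\le N}$ has the law of $(Y^{i,N})_{i\le N}$ with parameter $\vt$. The map $\vt\mapsto A_\vt$ is continuous in Hilbert--Schmidt norm, and $I-A_\vt$ is invertible.

There is a positive density $\Lambda$ under which $\G$ is centred Gaussian with covariance operator
\[
C=(I-A_{\vt_0})^{-1}(I-A_{\vt_0}^*)^{-1},
\]
and such that, whenever $\vt_N\to\vt_0$, the sequence $Z^{\vt_N}_N$ is uniformly integrable and $Z^{\vt_N}_N\cv\Lambda$.
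\end{lemma}

\begin{proof}
\emph{Step 1: change of measure.} Let $X^i=\bar X^\vt(\omega_i)$ and $W^i=W(\omega_i)$, and let $\bar\mu^N_t$ be the empirical measure of the $X^i_t$. Put
\[
e^i_t=b(\theta,X^i_t,\bar\mu^N_t)-b(\theta,X^i_t,\bar\mu^\vt_t),\qquad u^i=\cD_\vt e^i,
\]
\[
Z^\vt_N=\exp\Big(\sum_i\int_0^Tu^i_t\cdot\dd W^i_t-\frac12\sum_i\|u^i\|^2_{L^2[0,T]}\Big).
\]
The $u^i$ are non-anticipative functionals of $(X^1,\dots,X^N)$. By (F1), they are square integrable whenever these paths belong to $C^\gamma$.

Stop the exponential when $\sum_i\int_0^t|u^i|^2$ first reaches a level $K$. The stopped exponential is a probability density. By Girsanov's theorem and (F1), under this density the $X^i$ solve~\eqref{ips} up to the stopping time, and the law of the initial $\sigma$-field is unchanged. By pathwise uniqueness, the law of $(X^i,U^i)_i$ under $Z^\vt_N\P^{\otimes N}$ agrees with that of the IPS on the set $\{\sum_i\|u^i\|^2<K\}$. Letting $K\to\infty$ proves the first claim.

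\emph{Step 2: expansion.} Let $\bar\psi^i=N^{-1}\sum_j\psi(\omega_i,\omega_j)$. Given $\omega_i$, the terms with $j\ne i$ are independent and centred. Rosenthal's inequality gives, for every $q\ge2$,
\[
\|\bar\psi^i_0\|_{L^q}\le c_qN^{-1/2},\qquad\|\bar\psi^i_t-\bar\psi^i_s\|_{L^q}\le c_qN^{-1/2}|t-s|^H.
\]
By Kolmogorov's criterion, $\|\bar\psi^i\|_\gamma=O(N^{-1/2})$ in every $L^q$. Since $\partial_z^2F$ is bounded and Lipschitz, Taylor's formula yields
\[
\big\|e^i-\partial_zF(\theta,X^i,\bar\varphi(X^i))\bar\psi^i\big\|_\gamma\le c\,(1+\|X^i\|_\gamma+\|\bar\psi^i\|_\gamma)\|\bar\psi^i\|_\gamma^2.
\]
Write $a^{ij}=a(\omega_i,\omega_j)$. By (F1), its $L^2[0,T]$ norm has moments of all orders, and
\[
u^i=\frac1N\sum_{j\ne i}a^{ij}+\mathsf r^i,\qquad\E\|\mathsf r^i\|_{L^2[0,T]}^2\le cN^{-2},
\]
with $\mathsf r^i$ adapted. It\^o's isometry and the Cauchy--Schwarz inequality show that, up to errors $O(N^{-1/2})$ in $L^1$,
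\[
\sum_i\int_0^Tu^i\cdot\dd W^i=\frac1N\sum_{i\ne j}A_\vt(\omega_i,\omega_j),\qquad
\sum_i\|u^i\|^2=\frac1{N^2}\sum_{i\ne j}\|a^{ij}\|^2+\frac1{N^2}\sum_{i,j,l\text{ distinct}}\langle a^{ij},a^{il}\rangle.
\]
The term $N^{-2}\sum_{i\ne j}\|a^{ij}\|^2$ has mean $(1-1/N)\|A_\vt\|_\HS^2$ and variance $O(1/N)$. The kernel $\langle a^{ij},a^{il}\rangle-(A_\vt^*A_\vt)(\omega_j,\omega_l)$ is centred in each of its three variables, so its sum over distinct indices is $O(N^{3/2})$ in $L^2$. Setting $M_\vt=A_\vt+A_\vt^*-A_\vt^*A_\vt$, we obtain, uniformly on $\cB$,
\begin{equation}\label{logZ}
\log Z^\vt_N=\frac1{2N}\sum_{i\ne j}M_\vt(\omega_i,\omega_j)-\frac12\|A_\vt\|_\HS^2+O_{L^1}(N^{-1/2}).
\end{equation}

\emph{Step 3: the operator.} The path to which $\cD_\vt$ is applied in the definition of $a$ is continuous in $\vt$ for the supremum norm. Its $C^{\gamma'}$ norm is dominated by a variable with moments of all orders. By interpolation it is continuous in $C^\gamma$. Then (F1), dominated convergence and It\^o's isometry show that $A_\vt$ is continuous in $L^2(\P\otimes\P)$.

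Write $A=A_\vt$, and $f_t=\E[f\mid\mathcal F_t]$ for $f\in L^2_0(\P)$. As $a_s$ is adapted in both variables,
\[
(Af)_t=\int_0^t\Big(\int a_s(\cdot,\omega')f_s(\omega')\,\P(\dd\omega')\Big)\cdot\dd W_s,
\qquad\text{so}\qquad
\|(Af)_t\|^2\le\int_0^t\E|a_s|^2\,\|f_s\|^2\,\dd s.
\]
Iterating gives $\|A^j\|^2\le\|A\|_\HS^{2j}/j!$. Hence the spectrum of $A$ is $\{0\}$, and $I-A$ is invertible.

\emph{Step 4: the limit.} For a symmetric kernel $M$ that is centred in each variable,
\begin{equation}\label{Ubound}
\E\Big(\frac1N\sum_{i\ne j}M(\omega_i,\omega_j)\Big)^2\le2\|M\|_\HS^2.
\end{equation}
By Step 3, we may therefore replace $\vt_N$ by $\vt_0$ on the right of~\eqref{logZ}. Let $A=A_{\vt_0}$, and let $(f_j)$ be an orthonormal eigenbasis of $M=M_{\vt_0}$, with eigenvalues $\mathsf m_j$. Since $I-M=(I-A^*)(I-A)$, we have $\mathsf m_j<1$. The law of large numbers gives $N^{-1}\sum_{i\ne l}f_j(\omega_i)f_j(\omega_l)\cv(\G f_j)^2-1$. Truncating the spectral expansion by means of~\eqref{Ubound}, we find
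\[
Z^{\vt_N}_N\cv\Lambda:=\exp\Big(\frac12\sum_j\mathsf m_j\big((\G f_j)^2-1\big)-\frac12\|A\|_\HS^2\Big).
\]

Recall that $\det_2(I-M)=\prod_j(1-\mathsf m_j)e^{\mathsf m_j}$, and that the same product over eigenvalues gives $\det_2$ for any Hilbert--Schmidt operator. Thus $\det_2(I-A)=\det_2(I-A^*)=1$. The multiplication rule~\cite[Chapter~9]{Sim} gives
\[
{\det}_2(I-M)={\det}_2(I-A^*)\,{\det}_2(I-A)\,e^{-\operatorname{tr}A^*A}=e^{-\|A\|_\HS^2}.
\]
Consequently $\E\Lambda=\det_2(I-M)^{-1/2}e^{-\|A\|_\HS^2/2}=1$, and uniform integrability follows from Lemma~\ref{lem:cv}~ii). Under $\Lambda$, the $\G f_j$ are independent with laws $\mathcal N(0,(1-\mathsf m_j)^{-1})$. The covariance operator is thus $(I-M)^{-1}=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Part i) follows from the two lemmas, with $s_\vt(Y^\vt)=\E[S_\vt\mid Y^\vt]$. For ii), take $\vt=\vt_0$. Since $Z^{\vt_0}_N\cv\Lambda$ with uniform integrability, the law of $\G_Nf$ under $Z^{\vt_0}_N\P^{\otimes N}$ converges to that of $\G f$ under $\Lambda$. Apply this to $f=g(Y^{\vt_0})$.
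\end{proof}

Uniform integrability also gives \emph{contiguity}: a sequence that is tight, or tends to zero in probability, under $\P^{\otimes N}$ has the same property under $Z^{\vt_0}_N\P^{\otimes N}$.

\subsection{Proof of the conditional CLT}

For bounded $f\in L^2_0(\P)$, define
\[
\cE_N(f)=\prod_{i=1}^N\Big(1+\frac{f(\omega_i)}{\sqrt N}\Big),\qquad\cE(f)=\exp\Big(\G f-\frac12\|f\|^2\Big).
\]
Expanding the logarithm gives $\cE_N(f)\cv\cE(f)$. The sequence is uniformly integrable, because $\E\,\cE_N(f)^2=(1+\|f\|^2/N)^N\to e^{\|f\|^2}$. We also use $\cE(f)$ for unbounded $f$.

Let $\cU_r$ be the space of functions $f(\omega_1)=\E[\chi\mid\omega_1]$, where $\chi$ is bounded and symmetric on $\Omega^r$ and $\E[\chi\mid\cG_r]=0$. Put $\cU=\bigcup_r\cU_r$.

\begin{lemma}\label{lem:dense}
The set $\cU$ is a dense linear subspace of $V^\perp$.
\end{lemma}

\begin{proof}
Given $\chi$ as above, define $\chi'=r^{-1}\sum_{j=1}^{r+1}\chi((\omega_i)_{i\ne j})$ on $\Omega^{r+1}$. Conditioning the $j$th term first on $\omega_j$ and $\sum_{i\ne j}R(\omega_i)$ shows that $\E[\chi'\mid\cG_{r+1}]=0$. Also $\E[\chi'\mid\omega_1]=\E[\chi\mid\omega_1]$. Thus $\cU_r\subset\cU_{r+1}$, and $\cU$ is linear.

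By symmetry, $g\in L^2_0(\P)$ is orthogonal to $\cU_r$ if and only if $\E[\chi\,\G_rg]=0$ for all admissible $\chi$. This holds if $\G_rg$ is $\cG_r$-measurable. Conversely, suppose that it holds. Put $Q=\G_rg-\E[\G_rg\mid\cG_r]$ and $\chi=\operatorname{sign}Q-\E[\operatorname{sign}Q\mid\cG_r]$. This function is admissible, its symmetry coming from the commutativity of addition. Then $0=\E[\chi\,\G_rg]=\E|Q|$. Hence $\cU^\perp=V$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem:plant}
For $f\in\cU$, we have $\E[\cE_N(f)\mid\cG_N]\to1$ in $L^2$.
\end{lemma}

\begin{proof}
Let $f\in\cU_r$ come from $\chi$, and take $K>0$ with $|\chi|\le K$. Set $w=1+\chi/K$. Then
\[
0\le w\le2,\qquad\E[w\mid\cG_r]=1,\qquad\E[w\mid\omega_1]=1+f(\omega_1)/K.
\]
Let $l=\lfloor K\sqrt N/r\rfloor$, with $N$ so large that $rl\le N$. A \emph{placement} $\iota$ is a list of $l$ disjoint blocks $\iota_1,\dots,\iota_l\subset\{1,\dots,N\}$, each of size $r$. Put $w_\iota=\prod_{j\le l}w((\omega_i)_{i\in\iota_j})$, and let $\bar w_N$ be the average of $w_\iota$ over all placements.

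Condition on the sum of $R(\omega_i)$ within each block and on all $\omega_i$ outside the blocks. This $\sigma$-field contains $\cG_N$. By independence, the conditional expectation of $w_\iota$ equals one. Therefore
\begin{equation}\label{invisible}
\E[\bar w_N\mid\cG_N]=1.
\end{equation}
It remains to prove that $\bar w_N-\cE_N(f)\to0$ in $L^2$. By independence again,
\[
\E[\bar w_N\cE_N(f)]=\Big(\E\Big[w\prod_{i\le r}\Big(1+\frac{f(\omega_i)}{\sqrt N}\Big)\Big]\Big)^l=\Big(1+\frac{r\|f\|^2}{K\sqrt N}+O(N^{-1})\Big)^l\longrightarrow e^{\|f\|^2}.
\]

Next, $\E\bar w_N^2$ is the mean of $\E[w_\iota w_{\iota'}]$ over two independent uniform placements. Let $J$ be the number of indices used by both. This variable is hypergeometric. Its $j$th factorial moment is
\[
\frac{\big(rl(rl-1)\cdots(rl-j+1)\big)^2}{N(N-1)\cdots(N-j+1)},
\]
which is at most $K^{2j}$ and converges to $K^{2j}$. So $J$ converges in law to a Poisson variable of mean $K^2$, and $\E4^J\le e^{3K^2}$.

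The probability that some block of either placement contains two shared indices is at most $2l\binom r2(rl/N)^2=O(N^{-1/2})$. Outside this event, the overlapping blocks form $J$ disjoint pairs, each pair having exactly one index in common. Conditioning on the shared coordinates gives
\[
\E[w_\iota w_{\iota'}]=\big(\E(1+f/K)^2\big)^J=(1+\|f\|^2/K^2)^J.
\]
In all cases $\E[w_\iota w_{\iota'}]\le2^J$. Indeed, at most $J$ factors of $w_{\iota'}$ involve a shared index; we bound each of them by $2$, and the remaining factors are independent of $w_\iota$. The bound on $\E4^J$ gives uniform integrability, and so
\[
\E\bar w_N^2\longrightarrow\exp\big(K^2\cdot\|f\|^2/K^2\big)=e^{\|f\|^2}.
\]
The three terms $\E\bar w_N^2$, $\E[\bar w_N\cE_N(f)]$ and $\E\,\cE_N(f)^2$ have the same limit. Hence $\E(\bar w_N-\cE_N(f))^2\to0$, and~\eqref{invisible} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cclt}]
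Let $\psi$ be bounded and continuous, $g_1,\dots,g_k\in V$ and $f\in\cU$. Then
\[
Z'_N=\psi(\G_Ng_1,\dots,\G_Ng_k)\,\cE_N(f)\cv Z'=\psi(\G g_1,\dots,\G g_k)\,\cE(f),
\]
with uniform integrability. The first factor of $Z_N'$ is $\cG_N$-measurable, so Lemma~\ref{lem:plant} gives
\[
\E[Z'_N\mid\cG_N]\cv\psi(\G g_1,\dots,\G g_k)=\E[Z'\mid\cV].
\]
The restrictions of $\G$ to $V$ and to $V^\perp$ are independent. By Lemma~\ref{lem:dense} and the totality of Gaussian exponentials~\cite[Lemma~1.1.2]{Nua}, the variables $Z'$ span a dense subspace of $L^1(\sigma(\G))$. We conclude by Lemma~\ref{lem:cv}~iii), applied to the conditional expectations. For the last assertion, take $Z_N=\psi(\G_Nf)$.
\end{proof}

\subsection{Proof of local asymptotic normality}

\begin{proof}[Proof of Theorem~\ref{thm:lan}]
We work at $\vt_0$. Put $\vt_N=\vt_0+h_N/\sqrt N$, $\tau_N=\tau_{\vt_N}$ and $S=h^\top S_{\vt_0}$. We apply Section~\ref{sec:cclt} with $R=\Phi(Y^{\vt_0})$, for which $V=\{g(Y^{\vt_0}):g\in V_{\vt_0}\}$. The fact that $\Delta_N$ is a function of $O_N$ follows from Theorem~\ref{thm:fluct}~i).

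\emph{Step 1: the likelihood ratio.} For $Z\in L^1(\P^{\otimes N})$, let $\cT_NZ$ be the density of the image of $Z\,\P^{\otimes N}$ under $(\omega_i)_i\mapsto(\tau_N\omega_i)_i$. This defines a linear isometry of $L^1$. Let $L_N=\cT_NZ^{\vt_N}_N$. Since $Y^{\vt_N}=Y^{\vt_0}\circ\tau_N$, the law of $\sum_iR(\omega_i)$ under $L_N\P^{\otimes N}$ is $\Q^N_{\vt_N}$. Therefore
\begin{equation}\label{ratio}
\frac{\dd\Q^N_{\vt_N}}{\dd\Q^N_{\vt_0}}\Big(\sum_iR(\omega_i)\Big)=\frac{\E[L_N\mid\cG_N]}{\E[Z^{\vt_0}_N\mid\cG_N]}.
\end{equation}

\emph{Step 2: the limit of $L_N$.} Let $\cT$ be the isometry of $L^1(\sigma(\G))$ defined in the same way by the Cameron--Martin shift $\G\mapsto\G+\langle S,\cdot\rangle$. It satisfies $\cT\cE(f)=\cE(f+S)$.

Take $f\in L^2_0(\P)$ bounded and continuous in $\xi$. For large $N$ we have $\cT_N\cE_N(f)=\prod_i\tilde p_N(\omega_i)$, where
\[
\tilde p_N=\big(1+N^{-1/2}f\circ\tau_N^{-1}\big)p_{\vt_N}
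\]
is a probability density. By Lemma~\ref{lem:one}, $f\circ\tau_N^{-1}\to f$ pointwise and boundedly, and $\sqrt N(\sqrt{p_{\vt_N}}-1)\to S/2$ in $L^2$. It follows that
\[
\sqrt N\big(\sqrt{\tilde p_N}-1\big)\longrightarrow\tfrac12(f+S)\quad\text{in }L^2(\P).
\]
Under this condition, Le Cam's expansion for product measures~\cite[Lemma~3.10.11]{vdVW} states that
\[
\sum_i\log\tilde p_N(\omega_i)=\G_N(f+S)-\tfrac12\|f+S\|^2+o_{\mathbb P}(1).
\]
Thus $\cT_N\cE_N(f)\cv\cT\cE(f)$. These functions $f$ are dense in $L^2_0(\P)$, so their exponentials are total. Lemma~\ref{lem:cv}~iii) and Lemma~\ref{lem:gir} give $L_N\cv\cT\Lambda$. Both sides are probability densities, so $(L_N)$ is uniformly integrable.

\emph{Step 3: conditioning.} By Theorem~\ref{thm:cclt} and the positivity of $\Lambda$, the ratio~\eqref{ratio} converges in the sense of $\cv$ to $\E[\cT\Lambda\mid\cV]/\E[\Lambda\mid\cV]$.

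Put $g_*=h^\top\ell_{\vt_0}(Y^{\vt_0})\in V$. Definition~\eqref{defl} says that $\langle g,Cg_*\rangle=\langle g,S\rangle$ for $g\in V$, and $\langle g_*,Cg_*\rangle=h^\top\cI(\vt_0)h$. Under $\cT\Lambda$, the field $\G$ is Gaussian with covariance $C$ and mean $\langle S,\cdot\rangle$. Under the density
\[
\Lambda\exp\big(\G g_*-\tfrac12\langle g_*,Cg_*\rangle\big),
\]
it is Gaussian with covariance $C$ and mean $\langle Cg_*,\cdot\rangle$. The two means agree on $V$, so the two measures agree on $\cV$. As $\G g_*$ is $\cV$-measurable,
\[
\frac{\E[\cT\Lambda\mid\cV]}{\E[\Lambda\mid\cV]}=\exp\big(\G g_*-\tfrac12h^\top\cI(\vt_0)h\big).
\]
By Lemma~\ref{lem:cv}~i), the logarithm of~\eqref{ratio} differs from $\G_Ng_*-\frac12h^\top\cI(\vt_0)h$ by a term tending to zero in $\P^{\otimes N}$-probability. By contiguity, the same holds for the IPS. The limit law of $\Delta_N$ follows from Theorem~\ref{thm:fluct}~ii) and the Cram\'er--Wold device.
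\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mf}]
For independent particles, the preceding proof applies with $Z^\vt_N=1$, $\Lambda=1$ and $C=I$. The comparison of $\cI$ and $\cJ$ follows from~\eqref{var}, since $A_\vt$ depends neither on the grid nor on the scheme.

By contiguity, the expansion of $\bar\vt_N$ remains valid for the IPS. Its influence function is $\cI^{-1}\ell+e$. By~\eqref{defl}, $\Sigma(e,\ell^\top)=\cJ^{-1}\cJ-\cI^{-1}\cI=0$. Theorem~\ref{thm:fluct}~ii) now gives the stated covariance.
\end{proof}

\subsection{Proof of efficiency}\label{sec:pfest}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Define $E_\vt:\ell^2(\N)\to L^2_0(\P)$ by $E_\vt w=\sum_jw_j(\phi_j(Y^\vt)-\nu_\vt(\phi_j))$. By Lemma~\ref{lem:one}~c) and the summability of the dictionary, $E_\vt$ is continuous in Hilbert--Schmidt norm. Moreover,
\[
\dot m(\vt)h=E_\vt^*(h^\top S_\vt),\qquad\mathsf C(\vt)=E_\vt^*(I-A_\vt)^{-1}(I-A_\vt^*)^{-1}E_\vt.
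\]
Hence $m$ is $C^1$ and $\mathsf C$ is continuous, as claimed earlier.

Let $\vt_0$ be the true parameter. For independent particles, $N\,\E\|\hat m_N-m(\vt_0)\|^2=\|E_{\vt_0}\|_\HS^2$. By contiguity, $\|\hat m_N-m(\vt_0)\|=O_{\mathbb P}(N^{-1/2})$ for the IPS. Assumption~\ref{a:id} and compactness give $\|m(\vt)-m(\vt_0)\|\ge c^{-1}|\vt-\vt_0|$ on $\cK$. Therefore $\tilde\vt_N-\vt_0=O_{\mathbb P}(N^{-1/2})$.

Put $w^\lambda=(\mathsf C(\vt_0)+\lambda I)^{-1}\dot m(\vt_0)$. By~\eqref{defl}, its $k$th column minimizes
\[
w\mapsto\big\|C^{1/2}\big(E_{\vt_0}w-\ell_{\vt_0,k}(Y^{\vt_0})\big)\big\|^2+\lambda\|w\|^2.
\]
The range of $E_{\vt_0}$ is dense in $V$, so the minimum tends to zero with $\lambda$. Let $g^\lambda$ be the vector of images under $E_{\vt_0}$ of the columns of $w^\lambda$. We have shown that $g^\lambda\to\ell_{\vt_0}(Y^{\vt_0})$ in $L^2(\P)$. Consequently
\begin{equation}\label{ridge}
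\begin{aligned}
(w^{\lambda_N})^*\dot m(\vt_0)&=\E[g^{\lambda_N}S_{\vt_0}^\top]\longrightarrow\cI(\vt_0),\\
\sqrt N(w^{\lambda_N})^*(\hat m_N-m(\vt_0))&=\G_Ng^{\lambda_N}=\Delta_N+o_{\mathbb P}(1).
\end{aligned}
\end{equation}
The last equality holds under $\P^{\otimes N}$ by a variance computation, and then for the IPS by contiguity.

Write $\varpi_N=\varpi(N^{-1/3})$. With probability tending to one, $|\tilde\vt_N-\vt_0|\le N^{-1/3}$. On this event, $\|w_N\|\le c/\lambda_N$, and the resolvent identity gives $\|w_N-w^{\lambda_N}\|\le c\,\varpi_N/\lambda_N^2\to0$. Also
\[
m(\tilde\vt_N)-m(\vt_0)=\dot m(\tilde\vt_N)(\tilde\vt_N-\vt_0)+O_{\mathbb P}(\varpi_NN^{-1/2}).
\]
Substituting in~\eqref{est} and using~\eqref{ridge}, we get
\begin{align*}
\sqrt N(\hat\vt_N-\vt_0)&=\big(w_N^*\dot m(\tilde\vt_N)\big)^{-1}\big[\sqrt Nw_N^*(\hat m_N-m(\vt_0))+O_{\mathbb P}(\varpi_N/\lambda_N)\big]\\
&=\cI(\vt_0)^{-1}\Delta_N+o_{\mathbb P}(1).
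\end{align*}
By Theorem~\ref{thm:lan} and Le Cam's third lemma, $\sqrt N(\hat\vt_N-\vt_0)-h_N$ converges in law to $\mathcal N(0,\cI(\vt_0)^{-1})$ under $\Q^N_{\vt_0+h_N/\sqrt N}$, for every convergent sequence $h_N$. This proves regularity. By compactness of $\{|h|\le K\}$, it also proves equality in~\eqref{lam}.
\end{proof}

\subsection{Proofs for the observation schemes and identifiability}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
The listed functions are clearly observable. Conversely, the case $r=1$ shows that an observable function $g$ is a function of $\Phi$. This settles (S1).

In (S2), write $g$ as a function of $z=(z_0,\dots,z_n)$, where $z_k=\pi_k(x_k,u_k)$. These coordinates are independent under $\rho$. The case $r=2$ shows that $g(z)+g(z')$ is a.e.\ invariant under the exchange of $z_k$ and $z'_k$. By Fubini's theorem, the change in $g$ caused by replacing $z_k'$ with $z_k$ is a.e.\ a function $d_k(z_k,z'_k)$ of these two coordinates alone. Telescoping gives $g(z)-g(z')=\sum_kd_k(z_k,z'_k)$ a.e. It remains to fix a suitable $z'$.

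In (S3), the case $r=2$ shows that, for a.e.\ $v$, the function $g(\cdot+v)-g$ is a.e.\ equal to a constant $\mathsf c(v)$. The set of such $v$ is a subgroup of full measure, so it is all of $\R^{dn}$. The function $\mathsf c$ is additive and measurable, hence linear, and $g-\mathsf c$ is a.e.\ constant.

The claims about dictionaries are now immediate for (S1) and (S3). For (S2), we must show that if $g=\sum_kg_k\circ\pi_k$ is in $L^2(\nu_\vt)$, then so is each summand. We use the coordinates of Lemma~\ref{lem:one}. For $k\ge1$, let $\E_k$ denote integration over $(\xi_k,U_k)$ only. We claim that every bounded variable $G=\phi(\bar X_{t_k},U_k)$ satisfies
\begin{equation}\label{gap}
\operatorname{Var}G\le c\,\E(G-\E_kG)^2.
\end{equation}

By density, we may assume that $\phi$ is smooth with compact support. Let $\partial_e$ be the derivative of a function of $(X_0,W)$ along a unit vector $e$ in the product of $\R^d$ and the Cameron--Martin space, with $e$ orthogonal to the directions of $\xi_k$. Such a shift moves $B^H$ by at most $T^H$ in the supremum norm. Since $\partial_x\beta$, $\partial_x^2\beta$ and $D_{kk}^{-1}$ are bounded, the vector $v=D_{kk}^{-1}\partial_e\bar X_{t_k}$ satisfies $|v|+|\partial_{\xi_k}v|\le c$, uniformly in $e$. Gaussian integration by parts gives
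\[
\partial_e\E_kG=\E_k[\partial_{\xi_k}G\cdot v]=\E_k\big[(G-\E_kG)(\xi_k\cdot v-\operatorname{div}_{\xi_k}v)\big].
\]
The squared norm of the gradient of $\E_kG$ is therefore at most $c\,\E_k(G-\E_kG)^2$. The product of $\mu_0$ and Wiener measure satisfies a Poincar\'e inequality, so $\operatorname{Var}(\E_kG)\le c\,\E(G-\E_kG)^2$. This proves~\eqref{gap}.

Let $G^K$ be $g_n\circ\pi_n$ clipped to $[-K,K]$. Resampling $(\xi_n,U_n)$ leaves the other summands of $g$ unchanged, and clipping is a contraction. Hence
\[
\E(G^K-\E_nG^K)^2\le\E(g-\E_ng)^2\le\nu_\vt(g^2).
\]
By~\eqref{gap}, the variances of $G^K$ are bounded. Fatou's lemma, applied to the difference of two independent copies, gives $g_n\circ\pi_n\in L^2$. We subtract this term and continue by backward induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ident}]
Consider the functions $\mathsf M(\vt)=\E\,\phi(\bar X^\vt_{s_1},\dots,\bar X^\vt_{s_j})$, where $s_i\in[0,T]$ and $\phi$ is $C^1$ with a gradient of polynomial growth. By Step 1 of Lemma~\ref{lem:one}, $\mathsf M$ and $\nabla_\vt\mathsf M$ are jointly continuous in $(\vt,s_1,\dots,s_j)$.

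Suppose that Assumption~\ref{a:id} fails along a sequence of grids with vanishing mesh. Extract convergent subsequences of the offending parameters and unit directions. If two distinct offending parameters have the same limit, use their normalized difference as the direction. Approximating the $s_i$ by grid points, we reach one of two cases:
\begin{enumerate}[label=(\alph*)]
\item there are $\vt\ne\vt'$ in $\cK$ with $\mathsf M(\vt)=\mathsf M(\vt')$ for all $\mathsf M$;
\item there are $\vt\in\cK$ and $h\ne0$ with $h^\top\nabla_\vt\mathsf M(\vt)=0$ for all $\mathsf M$.
\end{enumerate}
By (F2), the function $\E|\bar X^\vt_t-X_0|^2-d\sigma^2t^{2H}$ and its gradient in $\vt$ are $O(t^{1+H}|\log t|)=o(t^{2H})$ as $t\to0$. Thus $(\sigma,H)=(\sigma',H')$ in case (a), and $h_\sigma=h_H=0$ in case (b). Write $X=\bar X^\vt$, and let $\hat W$ and $K_H$ be as in (F3). Note that $\hat W$ is a function of $X$.

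In case (a), the two processes have the same law, and in particular the same marginals $\bar\mu_t$. Define the adapted process $v$ by
\[
\sigma K_Hv=\int_0^\cdot\big(b(\theta',X_s,\bar\mu_s)-b(\theta,X_s,\bar\mu_s)\big)\dd s.
\]
The argument of Step 1 of Lemma~\ref{lem:gir} shows that $\exp(\int v\cdot\dd\hat W-\frac12\int|v|^2)$ is the density of one path law with respect to the other, evaluated at $X$. It must equal one, so $v=0$. The first hypothesis gives $\theta'=\theta$, a contradiction.

In case (b), take for $\phi$ the components of $\varphi(\theta,x,\cdot)$. This shows that the law does not contribute to the derivative of $\beta_\vt$ along $h$. That derivative is thus $\dot b(t,x)=\partial_\theta b(\theta,x,\bar\mu_t^\vt)h_\theta$. Define $v$ by $\sigma K_Hv=\int_0^\cdot\dot b(s,X_s)\dd s$; it is adapted and square integrable. The process $\dot X^\vt h$ solves the same linear equation as the Malliavin derivative of $X$ with respect to $\hat W$ in the direction $v$. The duality formula~\cite[Section~1.3]{Nua} gives
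\[
0=h^\top\nabla_\vt\mathsf M(\vt)=\E\Big[\phi(X_{s_1},\dots,X_{s_j})\int_0^Tv\cdot\dd\hat W\Big]
\]
for all $\phi$ and all times. The integral is a function of $X$, so it vanishes. Hence $v=0$, and the second hypothesis gives $h_\theta=0$. This is again a contradiction.
\end{proof}

\appendix
\section{Appendix}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:cv}
The convergence $\cv$ has the following properties.
\begin{enumerate}[label=\roman*)]
\item If $Z_N\cv Z$, $Z'_N\cv Z'$ and $\psi$ is a.s.\ continuous at $(Z,Z')$, then $\psi(Z_N,Z'_N)\cv\psi(Z,Z')$.
\item If $Z_N\cv Z$ and all these variables are probability densities, then $(Z_N)$ is uniformly integrable.
\item Let $\cT_N$ and $\cT$ be linear contractions of $L^1(\P^{\otimes N})$ and $L^1(\sigma(\G))$. Suppose that for each $Z'$ in a total subset of $L^1(\sigma(\G))$ there is a uniformly integrable sequence $Z'_N\cv Z'$ with $\cT_NZ'_N\cv\cT Z'$. Then $\cT_NZ_N\cv\cT Z$ for every uniformly integrable sequence $Z_N\cv Z$.
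\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z$ is $\sigma(\G)$-measurable, for each $\varepsilon>0$ there are $f_1,\dots,f_k$ and a bounded continuous $\phi$ with $\E[|Z-\phi(\G f_1,\dots,\G f_k)|\wedge1]<\varepsilon$. For large $N$, the same bound holds with $Z_N$ and $\G_N$. Doing the same for $Z'$ shows that $Z_N$, $Z'_N$ and the variables $\G_Nf$ converge jointly in law. The continuous mapping theorem gives i).

Nonnegative variables that converge in law, and whose means converge to the mean of the limit, are uniformly integrable. This is ii).

By i), the hypothesis of iii) extends to linear combinations, and $\E|Z_N-Z'_N|\to\E|Z-Z'|$. Hence both $\limsup_N\E|\cT_NZ_N-\cT_NZ'_N|$ and $\E|\cT Z-\cT Z'|$ are at most $\E|Z-Z'|$, which can be made arbitrarily small.
\end{proof}

\subsection{Elements of fractional calculus for fractional Brownian motion}\label{app:frac}

Let $I^\lambda f(t)=\Gamma(\lambda)^{-1}\int_0^t(t-s)^{\lambda-1}f(s)\,\dd s$. With $\cB$, $\gamma$ and $\gamma'$ as in Section~\ref{sec:proofs}, we use three standard facts.

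\begin{enumerate}[label=(F\arabic*)]
\item For $u\in L^2$ supported in $[0,T]$, adding $\int_0^\cdot u$ to $W$ adds $\kappa_HI^{H+1/2}u$ to $B^H$. The operator $\sigma\kappa_H\cD_\vt$ is $I^{-\alpha}$ for $\alpha<0$, the identity for $\alpha=0$, and the Marchaud derivative for $\alpha>0$. Hence~\cite[Section~13]{SKM}
\[
\sigma\kappa_HI^{H+1/2}\cD_\vt f=\int_0^\cdot f,\qquad f\in C^\gamma.
\]
Formula~\eqref{defD} gives $|\cD_\vt f(t)|\le c\|f\|_\gamma(t^{-\alpha}+t^{\gamma-\alpha})$. So the operators $\cD_\vt:C^\gamma\to L^2[0,T]$ are uniformly bounded on $\cB$. By dominated convergence, they are strongly continuous in $\vt$, also across $H=\frac12$.

\item Differentiating the Mandelbrot--Van Ness kernel and rescaling gives, for every $j\ge0$,
\[
\E|\partial_H^j(B^H_t-B^H_s)|^2\le c_j|t-s|^{2H}\big(1+\big|\log|t-s|\big|\big)^{2j}.
\]
By Kolmogorov's criterion and Sobolev embedding in $H$, the map $H\mapsto B^H\in C^{\gamma'}$ has a smooth version, and $\sup_\cB\|\partial_H^jB^H\|_{\gamma'}$ has moments of all orders. See also~\cite{KN}.

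\item One can write $B^H_t=\int_0^tK_H(t,s)\,\dd\hat W_s$, where the Brownian motion $\hat W$ generates the same filtration as $B^H$. For each $t\le T$, the integral operator $K_H$ is an isomorphism from $L^2[0,t]$ onto $I^{H+1/2}(L^2[0,t])$~\cite{DU}. By (F1), the map $f\mapsto K_H^{-1}\int_0^\cdot f$ is therefore non-anticipative and bounded from $C^\gamma$ to $L^2[0,T]$.
\end{enumerate}

\end{document}
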